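\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem*{thrm*}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{S^{4n+3}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\dom}{\mathcal{D}^{1,2}(\bG)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A direct proof of the sharp $L^2$ Folland-Stein inequality]
{A direct proof of the sharp $L^2$ Folland-Stein inequality on the
quaternionic Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ivanov, Minchev and Vassilev on
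the best constant and the extremals in the $L^2$ Folland-Stein inequality on the
quaternionic Heisenberg group. The proof works with smooth test functions and
needs no existence theorem for minimizers, critical or subcritical.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note contains a short proof of the sharp $L^2$ Folland-Stein inequality on
the quaternionic Heisenberg group, including the cases of equality and the value
of the quaternionic contact (qc) Yamabe constant of the sphere. These results
are due to Ivanov, Minchev and Vassilev \cite{IMV2}. Their proof follows Frank
and Lieb \cite{FL}, see also Branson, Fontana and Morpurgo \cite{BFM}, and has
three steps. One shows that a minimizer exists, moves its center of mass to the
origin in the manner of Szeg\"o \cite{Sz} and Hersch \cite{He}, and concludes
from the second variation that it is constant on the sphere. The hard analysis
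is all in the first step. Our observation is that this step can be omitted.

The quaternionic Heisenberg group is $\bG=\HH^n\times\im\HH$, $n\geq1$, with the
product
\[
(q_0,\omega_0)\circ(q,\omega)=(q_0+q,\ \omega_0+\omega+2\im\ip{q_0}{q}),
\qquad \ip{a}{b}=\sum_j a_j\bar b_j .
\]
Its homogeneous dimension is $Q=4n+6$, and the Lebesgue measure $dH$ is a Haar
measure. For $h\in\HH^n$ let $X_h$ be the left-invariant vector field whose value
at $(q,\omega)$ is $(h,2\im\ip{q}{h})$. We put $|\nabla u|^2=\sum_h(X_hu)^2$ and
$\triangle=\sum_hX_h^2$, where $h$ runs over the standard real basis of $\HH^n$.
This is the frame used in \cite{IMV2}. We take for granted the inequality with
an unspecified constant.

\begin{thrm*}[Folland and Stein \cite{FS,Fo}]
Let $p=2^*=2Q/(Q-2)$. There is a finite constant $S_2$ such that
\begin{equation}\label{FS}
\Big(\int_{\bG}|u|^{p}\,dH\Big)^{1/p}\leq
S_2\Big(\int_{\bG}|\nabla u|^2\,dH\Big)^{1/2},\qquad u\in C_0^\infty(\bG).
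\end{equation}
\end{thrm*}

From now on $S_2$ is the least such constant. The inequality extends to the
completion $\dom\subset L^p(\bG)$ of $C_0^\infty(\bG)$ in the norm
$\|\nabla u\|_{L^2}$. Translations and dilations generate the group $\Gamma$ of
maps
\[
g(q,\omega)=(q_0,\omega_0)\circ(rq,r^2\omega),\qquad r>0,\quad
(q_0,\omega_0)\in\bG,
\]
and both sides of \eqref{FS} are unchanged when $u$ is replaced by
\begin{equation}\label{e:action}
u_g=r^{(Q-2)/2}\,u\circ g .
\end{equation}

The geometric form of the problem is as follows. A qc form
$\eta=(\eta_1,\eta_2,\eta_3)$ on a manifold $M$ of dimension $4n+3$ determines a
metric on $\ker\eta$, with fundamental two-forms
$\Omega_s=\frac12d\eta_s|_{\ker\eta}$. It also determines the volume form
$Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\Omega_1^{2n}$ and the qc scalar
curvature $S_\eta$, see \cite{Biq,IMV}. For compact $M$ the qc Yamabe constant
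$\lambda(M,[\eta])$ is the infimum of
\[
\Upsilon(v)=\int_M\Big(4\frac{Q+2}{Q-2}\,|\nabla^\eta v|^2+S_\eta v^2\Big)Vol_\eta
\]
over smooth $v>0$ with $\int_Mv^p\,Vol_\eta=1$. The standard qc form of the unit
sphere $\Sph\subset\HH^{n+1}$ is $\tilde\eta=\ip{dx}{x}-\ip{x}{dx}$.

\begin{thrm}[\cite{IMV2}]\label{t:main}
Let $\omega_{4n+3}=2\pi^{2n+2}/(2n+1)!$ be the volume of $\Sph$.

a) The best constant in \eqref{FS} is
\begin{equation}\label{e:S2}
S_2=\frac{\left[2^{3}\,\omega_{4n+3}\right]^{-1/(4n+6)}}{2\sqrt{n(n+1)}}.
\end{equation}
A function $u\in\dom$ gives equality if and only if $u=\gamma\,U_g$ for some
$\gamma\in\mathbb{R}$ and $g\in\Gamma$, where
\[
U(q,\omega)=\left[(1+|q|^2)^2+|\omega|^2\right]^{-(n+1)}.
\]
The non-negative extremals are those with $\gamma\geq0$.

b) The standard qc sphere has
\[
\lambda(\Sph,[\tilde\eta])=16\,n(n+2)\left[(2n)!\,\omega_{4n+3}\right]^{1/(2n+3)}.
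\]
\end{thrm}

\begin{rmrk}
The statement in the arXiv version of \cite{IMV2} has $2^{-2n}$ in place of $2^3$
in \eqref{e:S2}. That value is larger by the factor $\sqrt2$, so it is the best
constant for the frame $X_h/\sqrt2$. For the frame $X_h$ it is a misprint: the
formulas at the end of the proof in \cite{IMV2} give
$[2^{-3}(2n)!]^{1/(2n+3)}S_2^{-2}=4n(n+1)[(2n)!\,\omega_{4n+3}]^{1/(2n+3)}$,
which is \eqref{e:S2}.
\end{rmrk}

Several proofs of Theorem \ref{t:main} are known. In \cite{IMV2} the minimizer
comes from the concentration-compactness and regularity results of \cite{Va}.
Another existence proof, based on an Aubin type inequality and again on
concentration-compactness, is given in \cite{RY}. Once a minimizer is available
one can also invoke the classification of the solutions of the qc Yamabe
equation \cite{IMV1,IMV3}, which is the counterpart of the theorem of Jerison
and Lee \cite{JL}; partially symmetric solutions were treated earlier in
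\cite{GV}. The sharp inequality is moreover dual to one of the
Hardy-Littlewood-Sobolev inequalities of \cite{CLZ}.

The simplest earlier route that we know, and the closest to ours, is that of
Hang and Wang \cite{HW}, carried over to all groups of Heisenberg type by
Q.~Yang \cite{YQ}. A compact embedding provides a minimizer for each subcritical
exponent. These minimizers are centered because of a Kazdan-Warner type
identity, and the second variation together with a spectral gap shows that they
approach a constant as the exponent tends to $2^*$. This gives the best
constant. The extremals require a separate centering and second variation
argument, which is found in the paper of Z.~Yang \cite{YZ}.

Here we apply the inequality itself, with its unknown best constant, to the
functions $(1\pm tx_i)v$, where $v$ is \emph{any} centered function on the sphere
and the $x_i$ are the coordinates. Since the multipliers are bounded, the
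remainder of the expansion in $t$ does not depend on $v$, however concentrated
$v$ may be. The result is Lemma \ref{l:key}, which bounds the gradient of $v$ in
terms of its deficit. This one estimate gives both the constant and the
extremals. We use no concentration-compactness, compact embedding, subcritical
problem, Euler-Lagrange equation, regularity theory or fixed point theorem.

The other ingredients are known, and are proved here for completeness. The
directions $x_iv$ and the identity \eqref{e:FL} are those of \cite{FL,IMV2}. The
passage from a small gradient to a nearly constant function is as in
\cite{HW,YQ}. Centering by extremizing a logarithmic integral is the barycenter
construction of \cite{DE,BCG}, used on groups of Heisenberg type in \cite{YZ};
we need it only for test functions, where Jensen's inequality suffices. Section
\ref{s:models} consists of standard computations, cf. \cite{ACD,GV,IMV,IMV2}.

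\begin{conv}
Throughout the paper:
\begin{itemize}
\item the functions $u$ and $v$ are real valued;
\item $p=2^*$, so that $p-2=1/(n+1)$ and $1-2/p=1/(2n+3)$;
\item $\mu$ is the surface measure of $\Sph$ normalized to have total mass one,
and $\|\cdot\|_s$ is the norm of $L^s(\mu)$.
\end{itemize}
\end{conv}

\section{The model structures and the Cayley transform}\label{s:models}

In this section we move the problem to the sphere and fix the numerical
constants. The standard qc form of $\bG$, written with values in $\im\HH$, is
$\tilde\Theta=\frac12d\omega+\im\ip{dq}{q}$. Its kernel is spanned by the $X_h$,
and its metric is given by $|X_h|=|h|$. Put
\[
\sigma=1+|q|^2-\omega\in\HH,\qquad \rho=|\sigma|^2 .
\]
Then $U=\rho^{-(n+1)}$, $U^{p}=U^2/\rho$, and
\begin{equation}\label{e:dsigma}
d\sigma=2\ip{dq}{q}-2\tilde\Theta,\qquad X_h\sigma=2\ip{h}{q}.
\end{equation}
It follows that $X_h\rho=4\re\ip{h}{\sigma q}$ and
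$X_h^2\rho=8|\ip{h}{q}|^2+4|h|^2(1+|q|^2)$. Summing over the basis we find
$|\nabla\rho|^2=16\rho|q|^2$ and $\triangle\rho=16n+16(n+2)|q|^2$, hence
\begin{equation}\label{e:U}
-\triangle U=(n+1)\rho^{-(n+2)}\Big(\triangle\rho-(n+2)\frac{|\nabla\rho|^2}{\rho}\Big)
=16n(n+1)\,U^{p-1}.
\end{equation}

On the sphere $\tilde\eta=2\ip{dx}{x}$. The tangent space at $x$ is the
orthogonal sum of the horizontal space $H_x=\{y:\ip{y}{x}=0\}$, of real dimension
$4n$, and the span of the orthonormal vectors $\xi_1=ix$, $\xi_2=jx$, $\xi_3=kx$.
The component of a tangent vector $y$ in the second summand is $\ip{y}{x}x$. For
$v\in C^\infty(\Sph)$ let $\nabla v$ be the projection to $H_x$ of the gradient of
$v$ in the round metric, and define
\begin{equation}\label{e:E}
\begin{gathered}
A(v)=\frac1{4n(n+1)}\int|\nabla v|^2\,d\mu,\qquad E(v)=A(v)+\|v\|_2^2,\\
\Lambda=\inf\{E(v):\ v\in C^\infty(\Sph),\ \|v\|_p=1\}.
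\end{gathered}
\end{equation}

We let the Cayley transform act from the group to the sphere,
\begin{equation}\label{e:Cayley}
\Cay(q,\omega)=(x',x'')=(2\sigma^{-1}q,\ 2\sigma^{-1}-1)\in\HH^n\times\HH .
\end{equation}
Since $4|q|^2+|2-\sigma|^2=\rho$, its values lie in $\Sph$. It is a
diffeomorphism onto $\Sph\setminus\{(0,-1)\}$, the inverse being
$q=(1+x'')^{-1}x'$, $\omega=-2\im\big((1+x'')^{-1}\big)$.

\begin{lemma}\label{l:Cayley}
With $V=2^{-(4n+3)}\omega_{4n+3}$ we have
\[
\Cay^*\tilde\eta=8\,\sigma^{-1}\tilde\Theta\,\bar\sigma^{-1},\qquad
|d\Cay(X_h)|^2=\frac4\rho\,|h|^2,\qquad \Cay^*d\mu=V^{-1}U^p\,dH .
\]
\end{lemma}

\begin{proof}
We have $\Cay=\sigma^{-1}(2q,2-\sigma)$ and
$d\Cay=2\sigma^{-1}\left[(dq,0)-d\sigma\,\sigma^{-1}(q,1)\right]$. As
$\ip{(q,1)}{(2q,2-\sigma)}=\sigma$, formula \eqref{e:dsigma} gives
\[
\ip{d\Cay}{\Cay}=2\sigma^{-1}\left[2\ip{dq}{q}-d\sigma\right]\bar\sigma^{-1}
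=4\sigma^{-1}\tilde\Theta\,\bar\sigma^{-1}.
\]
This is the first claim. It shows that $d\Cay(X_h)$ is horizontal. With
$m=\ip{h}{q}$ we find
\[
\frac\rho4\,|d\Cay(X_h)|^2=|(h,0)-2m\sigma^{-1}(q,1)|^2
=|h|^2-4\re(m\bar\sigma^{-1}\bar m)+4|m|^2\,\frac{1+|q|^2}{\rho}=|h|^2,
\]
because $\re\bar\sigma^{-1}=(1+|q|^2)/\rho$. Finally, the $4n$ basic fields $X_h$
and the three coordinate fields of $\omega$ form a frame of unit Lebesgue
volume. By the last two displays, $d\Cay$ is block triangular with respect to
this frame and the above splitting of $T_x\Sph$. Its diagonal blocks are
similarities with ratios $2\rho^{-1/2}$ and $2\rho^{-1}$. The Jacobian is
therefore $2^{4n+3}\rho^{-(2n+3)}=2^{4n+3}U^p$.
\end{proof}

The next lemma is needed only for part b). It uses the basic transformation
rules of qc geometry \cite{Biq,IMV}. If $\eta'=\phi^{p-2}\kappa\,\eta\,\bar\kappa$,
where $\phi$ is a positive function and $\kappa$ takes values in the unit
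quaternions, then the metric is multiplied by $\phi^{p-2}$, the volume form is
multiplied by $\phi^p$, and
\begin{equation}\label{e:conf}
S_{\eta'}\,\phi^{p-1}=-4\frac{Q+2}{Q-2}\,\triangle_\eta\phi+S_\eta\,\phi .
\end{equation}
Here $\triangle_\eta$ is the sub-laplacian of $\eta$. For the flat form
$\tilde\Theta$ it equals $\triangle$, and $S_{\tilde\Theta}=0$.

\begin{lemma}\label{l:Yamabe}
$\lambda(\Sph,[\tilde\eta])=16\,n(n+2)\left[(2n)!\,\omega_{4n+3}\right]^{1/(2n+3)}
\inf E(v)/\|v\|_p^2$, the infimum being taken over smooth $v>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Cayley} the rules apply to $\eta=\tilde\Theta$ and
$\eta'=\Cay^*\tilde\eta$, with $\kappa=|\sigma|\sigma^{-1}$, $\phi=8^{n+1}U$ and
$\phi^{p-2}=8/\rho$. Thus the metric of $\tilde\eta$ is twice the round one, and
\eqref{e:U}, \eqref{e:conf} give $S_{\tilde\eta}=8n(n+2)$. On the group,
$\tilde\Theta=\frac12d\omega$ modulo $dq$ and $\Omega_1$ is a Euclidean K\"ahler
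form on $\mathbb{R}^{4n}$, so $Vol_{\tilde\Theta}=2^{-3}(2n)!\,dH$. Hence
$Vol_{\tilde\eta}=W\,d\mu$ with
\[
W=8^{2n+3}\,2^{-3}(2n)!\,V=2^{2n+3}(2n)!\,\omega_{4n+3}.
\]
Therefore $\Upsilon(v)=8n(n+2)\,W E(v)$ and
$\int v^p\,Vol_{\tilde\eta}=W\|v\|_p^p$, which gives the claim.
\end{proof}

We shall also need the spectral gap of the sub-laplacian of the sphere.

\begin{lemma}\label{l:gap}
If $v\in C^\infty(\Sph)$ and $c=\int v\,d\mu$, then
$4n\|v-c\|_2^2\leq\int|\nabla v|^2d\mu$. Equivalently, $E(v-c)\leq(n+2)A(v)$.
\end{lemma}

\begin{proof}
We have $|\nabla v|^2=|dv|^2-\sum_s(\xi_sv)^2$. The $\xi_s$ generate rotations, so
they preserve the degree of a spherical harmonic. Harmonics of different degrees
are thus orthogonal for the form $\int|\nabla v|^2d\mu$, and we may assume that
$v$ is a harmonic of degree $\ell\geq1$. Then
$\int|dv|^2d\mu=\ell(\ell+4n+2)\|v\|_2^2$.

For fixed $x$, the function $\kappa\mapsto v(\kappa x)$ on $S^3\subset\HH$ is a
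polynomial of degree at most $\ell$. It is therefore a sum of eigenfunctions of
the Laplacian of $S^3$ with eigenvalues at most $\ell(\ell+2)$. Since
$i\kappa,j\kappa,k\kappa$ is an orthonormal frame of $S^3$,
\[
\int_{S^3}\sum_s(\xi_sv)^2(\kappa x)\,d\kappa\leq
\ell(\ell+2)\int_{S^3}v^2(\kappa x)\,d\kappa .
\]
Integration in $x$ gives $\sum_s\|\xi_sv\|_2^2\leq\ell(\ell+2)\|v\|_2^2$.
Subtracting, we obtain $\int|\nabla v|^2d\mu\geq4n\ell\,\|v\|_2^2$.
\end{proof}

We say that $u$ on $\bG$ and $v$ on $\Sph$ \emph{correspond} if
$u=U\cdot(v\circ\Cay)$. The functions in $C_0^\infty(\bG)$ correspond to the
smooth functions on the sphere that vanish near $(0,-1)$.

\begin{lemma}\label{l:transfer}
The function $U$ belongs to $\dom$. If $u\in C_0^\infty(\bG)$ or $u=U$, and $v$
corresponds to $u$, then
\begin{equation}\label{e:transfer}
\int_{\bG}|u|^p\,dH=V\|v\|_p^p,\qquad
\int_{\bG}|\nabla u|^2\,dH=16n(n+1)\,V E(v).
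\end{equation}
Moreover,
\begin{equation}\label{e:S2Lambda}
S_2^{-2}=4n(n+1)\left[2^3\omega_{4n+3}\right]^{1/(2n+3)}\Lambda,
\qquad 0<\Lambda\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds for any corresponding pair, by Lemma \ref{l:Cayley}. For
$u=Uf$ with $f=v\circ\Cay\in C_0^\infty(\bG)$, integration by parts gives
\[
\int_{\bG}|\nabla u|^2\,dH=\int_{\bG}\big(U^2|\nabla f|^2-f^2\,U\triangle U\big)\,dH .
\]
By Lemma \ref{l:Cayley}, $U^2|\nabla f|^2=4U^p\,|\nabla v|^2\circ\Cay$. Together
with \eqref{e:U} this proves the second identity.

Take $\chi\in C_0^\infty(\bG)$ equal to one near the identity, and put
$\chi_R(q,\omega)=\chi(q/R,\omega/R^2)$. On the support of $\nabla\chi_R$, which
has measure $O(R^Q)$, we have $U=O(R^{2-Q})$ and $|\nabla\chi_R|=O(R^{-1})$. So
$\int U^2|\nabla\chi_R|^2dH=O(R^{2-Q})$, that is, $A(\chi_R\circ\Cay^{-1})\to0$ as
$R\to\infty$. Consequently $(\chi_R\circ\Cay^{-1})\,v\to v$ in the norm $E^{1/2}$
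and in $L^p(\mu)$, for every smooth $v$. The case $v=1$ proves the assertions
about $U$. The general case shows that $\Lambda$ may be computed with functions
vanishing near $(0,-1)$, whence $S_2^{-2}=16n(n+1)V^{1-2/p}\Lambda$. This is the
identity in \eqref{e:S2Lambda}. Finally, $\Lambda>0$ by \eqref{FS}, and
$\Lambda\leq E(1)=1$.
\end{proof}

\section{The best constant and the extremals}

It remains to show that $\Lambda=1$ and to find the cases of equality. The maps
$u\mapsto u_g$ are isometries of $L^p(\bG)$, they satisfy $(u_g)_{g'}=u_{gg'}$,
and $u_g$ depends continuously on $g$. We write $g\to\infty$ when the parameters
$(r,q_0,\omega_0)$ leave every compact subset of $(0,\infty)\times\bG$. Then
\begin{equation}\label{e:escape}
\int_{\bG}u_g\,\varphi\,dH\to0\quad\text{as }g\to\infty,
\qquad u\in L^p(\bG),\quad\varphi\in L^{p/(p-1)}(\bG).
\end{equation}
Indeed, by density we may take $u,\varphi\in C_0^\infty(\bG)$. The integral is
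then $O(\min\{r^{2n+2},r^{-2n-4}\})$, uniformly in $(q_0,\omega_0)$. For $r$ in a
compact interval and $(q_0,\omega_0)$ large it vanishes, since the supports are
disjoint.

Call a function $v$ on the sphere \emph{centered} if $\int x_i\,|v|^p\,d\mu=0$ for
each of the $N=4n+4$ real coordinates $x_i$ of $\HH^{n+1}$.

\begin{lemma}\label{l:center}
For every non-zero $u\in C_0^\infty(\bG)$ there is $g\in\Gamma$ such that $u_g$
corresponds to a centered function.
\end{lemma}

\begin{proof}
Normalize $\int|u|^pdH=1$ and put $J_u(g)=\int_{\bG}|u|^p\log U_g\,dH$. This is a
smooth function on $\Gamma$. By Jensen's inequality and \eqref{e:escape},
\[
J_u(g)\leq\log\int_{\bG}|u|^p\,U_g\,dH\to-\infty\qquad\text{as }g\to\infty .
\]
So $J_u$ attains its maximum at some $g_0$. Let $w=u_{g_0^{-1}}$. A change of
variables shows that $J_w(g)-J_u(gg_0)$ is independent of $g$. Hence $J_w$ has a
maximum at the identity.

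To differentiate there, write $r=e^s$. We have
$U_g/U=|r^{-1}\sigma^{-1}(\sigma\circ g)|^{-2(n+1)}$, and the group law gives
\[
r^{-1}\,\sigma\circ g=r^{-1}(1+|q_0|^2-\omega_0)+r(\sigma-1)+2\ip{q}{q_0}.
\]
To first order in $(s,q_0,\omega_0)$ the right-hand side is
$\sigma+s(\sigma-2)-\omega_0+2\ip{q}{q_0}$. Multiplying on the left by
$\sigma^{-1}$ and using \eqref{e:Cayley}, we see that the differential of
$\log U_g$ at the identity is
\[
-2(n+1)\re\Big(\ip{x'}{q_0}-x''\big(s+\tfrac12\omega_0\big)\Big).
\]
As $(s,q_0,\omega_0)$ varies, this runs through all real linear functions of
$x=(x',x'')$. Therefore $\int(x_i\circ\Cay)\,|w|^p\,dH=0$ for all $i$, which by
Lemma \ref{l:Cayley} is the claim.
\end{proof}

We come to the main estimate. No minimizing property of $v$ is assumed in it.

\begin{lemma}\label{l:key}
There is a constant $C$, depending only on $n$, such that every centered
$v\in C^\infty(\Sph)$ with $\|v\|_p=1$ satisfies
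\begin{equation}\label{e:key}
A(v)\leq C\Big(\frac{E(v)-\Lambda}{t^2}+t\Big),\qquad 0<t\leq\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ is a quadratic form, the definition of $\Lambda$ gives, for each $i$,
\begin{equation}\label{e:test}
E(v)+t^2E(x_iv)=\frac12\sum_\pm E\big((1\pm tx_i)v\big)
\geq\frac\Lambda2\sum_\pm\|(1\pm tx_i)v\|_p^2 .
\end{equation}

Consider first the left-hand side. From $\sum x_i^2=1$ we get
$\sum x_i\nabla x_i=0$. Also $\sum|\nabla x_i|^2=4n$, this sum being the trace of
the orthogonal projection onto $H_x$. Hence
$\sum|\nabla(x_iv)|^2=|\nabla v|^2+4nv^2$ and, as $p-2=1/(n+1)$,
\begin{equation}\label{e:FL}
\sum_{i=1}^NE(x_iv)=E(v)+(p-2)\|v\|_2^2=(p-1)E(v)-(p-2)A(v).
\end{equation}

For the right-hand side, let $d\nu=|v|^pd\mu$. This is a probability measure with
$\int x_i\,d\nu=0$, so Taylor's formula gives
\[
\|(1\pm tx_i)v\|_p^p=\int(1\pm tx_i)^p\,d\nu
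=1+\frac{p(p-1)}2\,t^2\int x_i^2\,d\nu+O(t^3).
\]
Raising to the power $2/p$, we get
\[
\|(1\pm tx_i)v\|_p^2=1+(p-1)\,t^2\int x_i^2\,d\nu+O(t^3).
\]
Because $|tx_i|\leq\frac12$ and $\nu$ has mass one, the constants in both
remainders depend only on $p$.

Now sum \eqref{e:test} over $i$. With $C_1$ depending only on $n$, we obtain
\[
NE(v)+t^2\big[(p-1)E(v)-(p-2)A(v)\big]\geq\Lambda\big[N+(p-1)t^2-C_1t^3\big].
\]
Since $\Lambda\leq1$, this implies
\[
(p-2)\,t^2A(v)\leq\big(N+(p-1)t^2\big)\big(E(v)-\Lambda\big)+C_1t^3,
\]
and \eqref{e:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
a) Let $u_k\in C_0^\infty(\bG)$ be any sequence with
\begin{equation}\label{e:seq}
\int_{\bG}|u_k|^p\,dH=V,\qquad
\frac{\|u_k\|_{L^p(\bG)}}{\|\nabla u_k\|_{L^2(\bG)}}\to S_2 .
\end{equation}
Such sequences exist by the definition of $S_2$. By Lemma \ref{l:center} there
are $g_k\in\Gamma$ such that $(u_k)_{g_k}$ corresponds to a centered function
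$v_k$. By Lemma \ref{l:transfer}, $\|v_k\|_p=1$ and $E(v_k)\to\Lambda$. Letting
first $k\to\infty$ and then $t\to0$ in \eqref{e:key}, we find $A(v_k)\to0$. Put
$c_k=\int v_k\,d\mu$. Lemma \ref{l:gap} gives
\begin{equation}\label{e:close}
\Lambda\,\|v_k-c_k\|_p^2\leq E(v_k-c_k)\leq(n+2)A(v_k)\to0 .
\end{equation}
As $\Lambda>0$ and $\|v_k\|_p=1$, it follows that $|c_k|\to1$. On the other hand
$E(v_k)\geq\|v_k\|_2^2\geq c_k^2$, so $\Lambda\geq1$. Thus
\[
\Lambda=1=E(1).
\]
By Lemma \ref{l:transfer} this proves \eqref{e:S2} and shows that $U$, and with
it every $\gamma U_g$, gives equality.

Conversely, let $u\in\dom$ be non-zero and give equality. Normalize
$\int|u|^pdH=V$, and choose $u_k\in C_0^\infty(\bG)$ with the same normalization
converging to $u$ in $\dom$. Then \eqref{e:seq} holds, and so does
\eqref{e:close}. Along a subsequence $c_k\to c\in\{1,-1\}$, and therefore
$(u_k)_{g_k}\to cU$ in $L^p(\bG)$. Since $\Gamma$ acts by isometries, also
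$u_{g_k}\to cU$ in $L^p(\bG)$. In view of \eqref{e:escape} this rules out
$g_k\to\infty$. Hence a subsequence of the $g_k$ converges to some $g\in\Gamma$.
We conclude that $u_g=cU$, that is, $u=c\,U_{g^{-1}}$.

b) We have shown that $E(v)\geq\|v\|_p^2$ for all smooth $v$, with equality for
$v=1$. So the infimum in Lemma \ref{l:Yamabe} equals one.
\end{proof}

\begin{rmrk}
The argument is quantitative. Let $v$ be smooth and centered, with $\|v\|_p=1$
and $0<E(v)-1\leq\frac18$. Choosing $t=(E(v)-1)^{1/3}$ in \eqref{e:key} and using
Lemma \ref{l:gap}, we get
\[
E\Big(v-\int v\,d\mu\Big)\leq2(n+2)\,C\,\big(E(v)-1\big)^{1/3}.
\]
The exponent is not optimal, see \cite{YZ} for a stability estimate that is
linear in the deficit. Like the proof in \cite{IMV2}, ours concerns extremals
only. The description of all solutions of the qc Yamabe equation on the sphere
is a deeper result, for which we refer to \cite{IMV1,IMV3}.
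\end{rmrk}

\end{document}
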